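\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{corol}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{examp}[theor]{Example}

\theoremstyle{remark}
\newtheorem{remar}[theor]{Remark}

\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\blp}{\boldsymbol{(}}
\newcommand{\brp}{\boldsymbol{)}}
\newcommand{\ul}[1]{\underline{#1}}

\title[On unavoidable subsequences of quiddity cycles]
{On unavoidable subsequences of quiddity\\ cycles and the Catalan decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Cuntz's theorem on subsequences of quiddity cycles by one short induction, which gives the unavoidable subsequences in closed form.
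Two lists used to classify Nichols algebras of rank two follow from a $5\times 5$ multiplication table.
\end{abstract}

\maketitle

\section{Introduction}

Triangulate a convex polygon by diagonals and label each vertex with the number of triangles containing it. Read around the boundary, the labels form a \emph{quiddity cycle} in the sense of Conway and Coxeter \cite{CC73}. We give a short proof of the main theorem of Cuntz's paper \cite[Thm.\ 1.1]{Cu18}, in the following sharper form.

\begin{theor}[Cor.\ \ref{cor:main}]\label{thm:intro}
Given $\ell\in\NN$, one can compute a finite set $E$ of quiddity cycles and a finite set $F$ of sequences of length at least $\ell$ such that each quiddity cycle outside $E$ contains a member of $F$ as a block of consecutive entries.
One may take for $E$ the cycles of length at most $\ell+1$, and require that each member of $F$ has length at most $2\ell-1$ and contains a $1$.
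\end{theor}

The proof uses only the decomposition behind the recurrence for the Catalan numbers. Deleting the triangle on a chosen side splits a triangulated polygon into two smaller ones, and changes no label except at the corners of this triangle (Fig.\ \ref{fig:product}). So a block found in one of the pieces, away from these corners, is also a block of the whole.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \i in {1,...,8}{\coordinate (v\i) at ({292.5-45*\i}:1.6);}
\fill[black!15] (v1)--(v5)--(v8)--cycle;
\draw (v1)--(v2)--(v3)--(v4)--(v5)--(v6)--(v7)--(v8);
\draw[very thick] (v1)--(v8);
\draw (v1)--(v3)--(v5)--(v1) (v5)--(v8)--(v6);
\foreach \i/\q in {1/3,2/1,3/3,4/1,5/4,6/2,7/1,8/3}
  {\node at ({292.5-45*\i}:1.9) {$\q$};}
\end{tikzpicture}
\caption{$(3,1,3,1,4,2,1,3)=(2,1,3,1,2)*(1,2,1,2)$.\label{fig:product}}
\end{figure}

Cuntz obtains $E$ and $F$ by iterating a step which lengthens the members of $F$ \cite[Thm.\ 2.10]{Cu18}. This step involves four auxiliary maps, two of them defined by rewriting rules, and a bijection from all quiddity cycles onto a subclass. For his application to affine Nichols algebras he needs a second induction, which moves the subsequences away from the ends of a representative \cite[Thm.\ 2.12]{Cu18}. Our argument needs neither the maps nor the iteration, and it avoids the ends automatically.

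An earlier list of unavoidable subsequences, of lengths two to four, is due to Wang and Heckenberger \cite[Thm.\ 4.6]{WH15}. Their proof cuts off the blocks $(1)$, $(2,1)$, $(1,2)$, $(1,3,1)$, which reappear in our last section. Recently Short, Stanier, van Son and Zabolotskii \cite{SSSZ26} classified the minimal unavoidable sets of words of length two for quiddity sequences with the last entry removed; they note that their algorithm, like Cuntz's, could be used for longer words.
The tools of the present note are classical. In particular, passing to a smallest subpolygon which is not too small is the device in Chv\'atal's proof of the art gallery theorem \cite{Ch75}. What we add is the observation that it proves Theorem \ref{thm:intro}, and that the set of exceptions may be prescribed freely (Thm.\ \ref{thm:main}).

Section \ref{sec:main} contains the complete proof of Theorem \ref{thm:intro}; the other two sections are supplements. In Section \ref{sec:ears} we also recover the exact formulas of Cuntz's lengthening step, using one map in place of four. In Section \ref{sec:lists} we deduce the lists of \cite[Thm.\ 2.12]{Cu18} and \cite[Thm.\ 4.6]{WH15}.

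\section{Unavoidable subsequences}\label{sec:main}

\begin{defin}
Consider a triangulation by non-crossing diagonals of a convex polygon whose vertices are numbered $1,\ldots,n$ in cyclic order. Its \emph{quiddity sequence} is $c=(c_1,\ldots,c_n)$, where $c_i$ counts the triangles at the vertex $i$. A single edge is regarded as a $2$-gon, with sequence $(0,0)$. The \emph{interior} of $c$ is the possibly empty sequence
\[ c^\circ:=(c_2,\ldots,c_{n-1}). \]
The class $\blp c_1,\ldots,c_n\brp$ of $c$ under rotation and reversal is a \emph{quiddity cycle}.

A sequence \emph{contains} $f$ if $f$ is a block of consecutive entries of it, and a cycle contains $f$ if one of its representatives does. We write $f\subsetneq c$ if $c$ contains $f$ and is longer than $f$.
\end{defin}

\begin{defin}
For quiddity sequences $a=(a_1,\ldots,a_r)$ and $b=(b_1,\ldots,b_s)$, let
\begin{equation}\label{eq:product}
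a*b:=(a_1+1,\ a^\circ,\ a_r+1+b_1,\ b^\circ,\ b_s+1).
\end{equation}
This sequence has length $r+s-1$, so it is longer than both $a$ and $b$.
\end{defin}

\begin{lemma}[Catalan decomposition]\label{lem:catalan}
The quiddity sequences other than $(0,0)$ are exactly the products $a*b$ of two quiddity sequences.
\end{lemma}
\begin{proof}
For $n\ge3$, a triangulation of the $n$-gon consists of a triangle $\{1,k,n\}$ on the side $\{1,n\}$, together with arbitrary triangulations of the polygons $1,\ldots,k$ and $k,\ldots,n$. If these have quiddity sequences $a$ and $b$, then counting the triangles at each vertex gives \eqref{eq:product}.
\end{proof}

\begin{theor}\label{thm:main}
Let $S$ be any set of quiddity sequences with $(0,0)\in S$, and put
\[ F(S):=\{(a*b)^\circ \mid a,b\in S,\ a*b\notin S\}. \]
Then the interior of each quiddity sequence $c\notin S$ contains a member of $F(S)$.
\end{theor}
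\begin{proof}
We use induction on the length of $c$. Since $c\ne(0,0)$, we have $c=a*b$. If $a,b\in S$, then $c^\circ\in F(S)$. Otherwise $a^\circ$ or $b^\circ$ contains a member of $F(S)$ by induction, and $c^\circ$ contains both $a^\circ$ and $b^\circ$ by \eqref{eq:product}.
\end{proof}

\begin{examp}\label{ex:ear}
For $S=\{(0,0)\}$ we get $F(S)=\{(1)\}$. This is the familiar fact that each quiddity sequence other than $(0,0)$ has a $1$ in its interior.
\end{examp}

Theorem \ref{thm:intro} is the case in which $S$ consists of all short sequences.

\begin{corol}\label{cor:main}
For $\ell\in\NN$, let $S_\ell$ be the set of quiddity sequences of length at most $\ell+1$, let $E_\ell$ be the set of their cycles, and let $F_\ell:=F(S_\ell)$. Then $E_\ell$ and $F_\ell$ are finite and computable. Each member of $F_\ell$ contains a $1$ and has length between $\ell$ and $2\ell-1$. For each quiddity cycle $c\notin E_\ell$ there is an $f\in F_\ell$ with $f\subsetneq c$.
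\end{corol}
\begin{proof}
Lemma \ref{lem:catalan} lists the finitely many quiddity sequences of each length in terms of shorter ones, which gives the first claim. If $a,b\in S_\ell$ and $a*b\notin S_\ell$, then $a*b$ has length between $\ell+2$ and $2\ell+1$; with Example \ref{ex:ear} this gives the second. The third is Theorem \ref{thm:main}, applied to any representative of $c$.
\end{proof}

\begin{remar}
In \cite[Def.\ 2.5]{Cu18}, quiddity cycles are generated from $\blp0,0\brp$ by inserting a $1$ and increasing its two neighbours by one. This yields the same cycles as our definition. Indeed, the insertion attaches a triangle to a side, and by Example \ref{ex:ear} each triangulated polygon with at least three vertices arises in this way from a smaller one.
\end{remar}

\begin{remar}
The first sentence of Theorem \ref{thm:intro} can also be proved by averaging. A quiddity cycle of length $n>\ell$ comes from $n-2$ triangles, so the sums of its $n$ cyclic blocks of length $\ell$ add up to $\ell(3n-6)$. One of these blocks therefore lies in the finite set $\{f\in\NN_0^\ell\mid f_1+\ldots+f_\ell<3\ell\}$.
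Averaging along a Hamilton cycle is known from the study of light paths in planar graphs \cite{Mo00}; for light paths in outerplanar graphs see \cite{Fa07}. Unlike Theorem \ref{thm:main}, this count does not place a $1$ in the block, nor the block in the interior of a given representative.
\end{remar}

\section{The lengthening step}\label{sec:ears}

The pairs considered in \cite[Thm.\ 2.10]{Cu18} are the following.

\begin{defin}
Let $E$ be a finite set of quiddity cycles and $F$ a finite set of finite sequences in $\NN_0$. Call $(E,F)$ a \emph{local description} if
\begin{enumerate}
\item $\blp0,0\brp$ and $\blp1,1,1\brp$ belong to $E$,
\item for each quiddity cycle $c\notin E$ there is an $f\in F$ with $f\subsetneq c$,
\item each member of $F$ has an entry $1$.
\end{enumerate}
\end{defin}

By Corollary \ref{cor:main}, $(E_\ell,F_\ell)$ is a local description for every $\ell\ge2$, so no lengthening step is needed to obtain arbitrarily long members. For completeness we prove Cuntz's formulas for this step as well. The idea, cutting off all ears at once, is already in \cite{Cu18}; we show that it suffices by itself.

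\begin{defin}[{\cite[Defs.\ 2.7, 2.8]{Cu18}}]
Put $\psi(f_1,\ldots,f_m):=(f_1+2,1,\ldots,f_m+2,1)$, and let $\overline\psi$ be the induced map on cycles. The map $\iota$ puts a $1$ in front of a sequence. The map $\rho$ inserts a $1$ between any two adjacent entries greater than $1$, and at each end at which the outermost entry is greater than $1$; each insertion increases the neighbours of the new entry by one. The map $\delta$ is the cyclic version of $\rho$, defined on quiddity cycles of length at least $4$.
\end{defin}

\begin{defin}
Call a sequence or cycle \emph{admissible} if its entries are positive and no two $1$'s are adjacent. For admissible $g$, form $\kappa(g)$ by subtracting from each entry greater than $1$ the number of $1$'s next to it, and deleting the original $1$'s.
\end{defin}

An \emph{ear} is a vertex with label $1$. Two adjacent ears lie in a triangle with three sides on the boundary. Hence a quiddity cycle $c$ of length at least $4$ is admissible, and $\kappa(c)$ is the quiddity cycle of the polygon with all its ears cut off. Below, $\kappa^{-1}(E)$ is taken among these cycles, and $\kappa^{-1}(F)$ among admissible sequences.

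\begin{theor}[{\cite[Thm.\ 2.10]{Cu18}}]
If $(E,F)$ is a local description, then so is the pair
\begin{align*}
E'&:=E\cup\delta^{-1}(\overline\psi(E))=E\cup\kappa^{-1}(E),\\
F'&:=\rho^{-1}(\iota(\psi(F)))=\kappa^{-1}(F),
\end{align*}
and the minimal length in $F'$ exceeds the minimal length in $F$.
\end{theor}
\begin{proof}
In an admissible sequence or cycle, $\rho$ or $\delta$ gives an entry $x>1$ with $e$ adjacent $1$'s another $2-e$ of them, and turns it into $(x-e)+2$. So $\rho=\iota\psi\kappa$ and $\delta=\overline\psi\kappa$ on admissible arguments. An entry $0$ or a block $(1,1)$ survives $\rho$ and does not occur in the image of $\iota\psi$. As $\iota\psi$ and $\overline\psi$ are injective, the two equalities follow.

A preimage under $\kappa$ is determined by the places at which $1$'s were deleted, so $E'$ and $F'$ are finite. Property (1) holds since $E\subseteq E'$. Each $g\in F'$ contains a $1$, for otherwise $g=\kappa(g)$ would be a member of $F$ without a $1$. This proves (3), and shows that $g$ is longer than $\kappa(g)\in F$.

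For (2), let $c\notin E'$ be a quiddity cycle. It has length at least $4$, and $\kappa(c)\notin E$. So some $f\in F$ is read off along consecutive vertices of the polygon of $\kappa(c)$, omitting at least one vertex. In the polygon of $c$, these vertices and the ears adjacent to them carry a block $g\subsetneq c$ with $\kappa(g)=f$.
\end{proof}

\section{The lists for Nichols algebras of rank two}\label{sec:lists}

A different choice of $S$ in Theorem \ref{thm:main} gives the short subsequences which are used in the applications.

\begin{corol}\label{cor:lists}
Let $c$ be a quiddity sequence which is not in
\[ S:=\{(0,0),\ (1,1,1),\ (1,2,1,2),\ (2,1,2,1),\ (2,1,3,1,2)\}. \]
Then $c^\circ$ or its reverse contains one of
\[ (1,2,2),\quad (1,2,3),\quad (2,1,x),\quad (1,3,1,x),\qquad x\in\{3,4,5\}. \]
\end{corol}
\begin{proof}
The table shows $(a*b)^\circ$ for $a,b\in S$, written without commas. A dash means that $a*b\in S$.
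\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
a\,\backslash\, b & 00 & 111 & 1212 & 2121 & 21312\\ \hline
00    & -         & -          & \ul{221}    & \ul{312}    & \ul{3131}\\
111   & -         & -          & 1\ul{321}   & 1\ul{412}   & 1\ul{4131}\\
1212  & \ul{213}  & \ul{214}1  & \ul{214}21  & \ul{215}12  & \ul{215}131\\
2121  & \ul{122}  & \ul{123}1  & \ul{123}21  & 12\ul{412}  & 12\ul{4131}\\
21312 & \ul{1313} & \ul{1314}1 & \ul{1314}21 & \ul{1315}12 & \ul{1315}131
\end{array}
\]
Its entries form $F(S)$, and each underlined block is in the list up to reversal. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{remar}
Shortening $(1,3,1,4)$ and $(1,3,1,5)$ to $(3,1,4)$ and $(3,1,5)$ gives \cite[Thm.\ 2.12]{Cu18}, and shows that the sequence $(1,2,4)$ listed there can be omitted. Moreover, each member of $S$ other than $(0,0)$ contains $(1,1)$, $(1,2,1)$ or $(2,1,3)$. So after adding $(1,1)$ and $(1,2,1)$ to the list of Corollary \ref{cor:lists}, every quiddity sequence of length at least $3$ contains a listed sequence up to reversal. This is \cite[Thm.\ 4.6]{WH15}.
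\end{remar}

\end{document}
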